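\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Characterization of Tensorizable $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $f$-divergence tensorizes if its value on a pair of product measures is a function of its values on the factors. Cruz, Calmon and Yu recently proved that the only such divergences are the power divergences and the nonnegative combinations of the Kullback-Leibler divergence and its reverse. We give a short, self-contained proof of their theorem. It rests on one lemma of linear algebra, which shows that $f$ is smooth and that $x^2f''(x)$ is either affine or a multiple of a power of $x$. We assume no regularity of the tensorization formula and no regularity of $f$ beyond convexity, and we need tensorization only on finite alphabets.
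\end{abstract}

\section{Introduction}
Many arguments in information theory and statistics compare two product measures one factor at a time. Among Csisz\'ar's $f$-divergences \cite{csiszar}, the Kullback-Leibler (KL) divergence allows this because it is additive. The $\chi^2$-divergence and the squared Hellinger distance allow it because they become multiplicative after an affine change of scale. In each case there is a function $\tau_f$ with
\[
D_f(P_1\otimes P_2\Vert Q_1\otimes Q_2)=\tau_f\bigl(D_f(P_1\Vert Q_1),D_f(P_2\Vert Q_2)\bigr).
\]
Cruz, Diaz and Calmon \cite{CDC} asked which $f$-divergences have this property, called \emph{tensorization}. Cruz, Calmon and Yu \cite{CCY} gave the complete answer.

\subsection{Contributions and Methods}
Our contribution is a simpler proof of that answer, \cite[Theorem 30]{CCY}:
\begin{center}
\fbox{\parbox{0.85\linewidth}{An $f$-divergence tensorizes if and only if it is a power divergence or equals $A\,D_{\mathrm{KL}}(P\Vert Q)+B\,D_{\mathrm{KL}}(Q\Vert P)$ with $A,B\geq0$.}}
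\end{center}
The argument has three steps.
\begin{enumerate}
\item \emph{Linearize.} If two likelihood ratios $X$ and $X'$ give the same divergence, then $\E f(Xy)-\E f(X'y)$ is a multiple of $y-1$.
\item \emph{Integrate in $y$.} This expresses $f$ through its own local averages, so $f$ is smooth.
\item \emph{Differentiate twice in $y$.} This shows that $u(x)=x^2f''(x)$ is affine or is proportional to a solution of Cauchy's multiplicative equation. These alternatives are exactly the two families above.
\end{enumerate}
The form of $\tau_f$ and the existence of the ``local characteristic,'' which are intermediate theorems in \cite{CCY}, are not needed. We read them off at the end (Corollary~\ref{cor:parameters}).

\subsection{Related Work}
\paragraph{Tensorization of $f$-divergences}
The paper \cite{CDC} treats polynomial tensorization formulas under regularity assumptions on $f$. The only earlier proof of the general theorem that we know is that of \cite{CCY}. It first shows that $\tau_f(d_1,d_2)=d_1+d_2+\gamma d_1d_2$. It then determines the symmetrized divergence from a quadratic functional equation, using a dyadic analysis near the origin. Finally, it computes the kernel of a linear operator and discards the solutions that are not convex or do not tensorize. We take from \cite{CCY} the starting point that $D_f$ is linear in the law of the likelihood ratio, but we use none of its results.

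\paragraph{Quasi-arithmetic means and functional equations}
Our plan is modeled on two classical facts \cite[Theorems 83 and 84]{HLP}: a quasi-arithmetic mean determines its generator up to an affine transformation, and the homogeneous quasi-arithmetic means are the power means. Lemma~\ref{lem:span} is a version of the first fact for random variables constrained to have mean one. Because of this constraint we work modulo affine functions, not modulo constants, which is why a second derivative appears. Gaining smoothness by integrating a functional equation, as in Lemma~\ref{lem:smooth}, is a standard device \cite{aczel}.

\paragraph{Composable entropies}
The analogous question for entropies $\sum_i\phi(p_i)$ leads to the Tsallis family. It was studied by Hotta and Joichi \cite{HJ}, Petersen \cite{petersen}, and Enciso and Tempesta \cite{ET}, under analyticity or differentiability assumptions. The last two works perturb the distributions and differentiate, first finding the composition law and then $\phi$. Our proof shares the idea of perturbing each factor.

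\paragraph{Prescribed composition rules}
Information measures with a given additive or pseudo-additive rule are the subject of a large literature; see \cite{ESS}. Mu, Pomatto, Strack and Tamuz \cite{MPST} represent additive divergences that obey data processing as integrals of R\'enyi divergences. We do not rely on these characterizations.

\section{Preliminaries}
We follow the definitions of \cite{CCY}. Let $f:(0,\infty)\to\mathbb{R}$ be convex, hence continuous, with $f(1)=0$. Set $f(0)\coloneqq\lim_{x\to0^+}f(x)$ and $f'(\infty)\coloneqq\lim_{x\to\infty}f(x)/x$. We use the convention $0\cdot\infty=0$.

\begin{definition}[$f$-divergence]
For probability measures $P,Q$ with densities $p,q$ relative to a $\sigma$-finite measure $\lambda$,
\begin{equation}\label{eq:Df}
D_f(P\Vert Q)\coloneqq\int_{\{pq>0\}}q\,f\!\left(\frac pq\right)d\lambda+f(0)\,Q(p=0)+f'(\infty)\,P(q=0).
\end{equation}
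We write $\mathcal{R}(D_f)$ for the set of finite values of $D_f$.
\end{definition}

The generators $x\log x$ and $-\log x$ give $D_{\mathrm{KL}}(P\Vert Q)$ and $D_{\mathrm{KL}}(Q\Vert P)$. The convex generators $c(x^\alpha-1)$ with $\alpha\notin\{0,1\}$ give the \emph{power divergences}.

\begin{definition}[Tensorization]\label{def:tensor}
$D_f$ \emph{tensorizes} if there is a function $\tau_f:\mathcal{R}(D_f)^2\to\mathcal{R}(D_f)$, its \emph{tensorization base}, such that
\begin{equation}\label{eq:tensor}
D_f(P_1\otimes P_2\Vert Q_1\otimes Q_2)=\tau_f\bigl(D_f(P_1\Vert Q_1),D_f(P_2\Vert Q_2)\bigr)
\end{equation}
for all pairs $(P_1,Q_1)$ and $(P_2,Q_2)$ of finite divergence, on any measurable spaces. It \emph{tensorizes on finite alphabets} if this holds when the spaces are restricted to be finite.
\end{definition}

Let $\mathscr{X}$ be the class of random variables that take finitely many values, all in $(0,\infty)$, and have mean one. Distinct random variables in the same expectation are taken to be independent. Each $X\in\mathscr{X}$ is a likelihood ratio: if $\pi$ is its mass function, put $Q_X(\{x\})=\pi(x)$ and $P_X(\{x\})=x\pi(x)$ on the support of $\pi$. Then, for $X,Y\in\mathscr{X}$,
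\begin{equation}\label{eq:dictionary}
D_f(P_X\Vert Q_X)=\E f(X),\qquad D_f(P_X\otimes P_Y\Vert Q_X\otimes Q_Y)=\E f(XY).
\end{equation}
For any function $h:(0,\infty)\to\mathbb{R}$ and $X,X'\in\mathscr{X}$, we write
\[
X\sim_hX'\quad\text{if}\quad\E h(X)=\E h(X').
\]

\section{Linearization of the Tensorization Property}
In this section we turn \eqref{eq:tensor}, which involves an unknown function $\tau_f$, into an identity in which $\tau_f$ does not appear. The tool is the following lemma: on $\mathscr{X}$, one expectation can determine another only for linear reasons.

\begin{lemma}\label{lem:span}
Let $h,k:(0,\infty)\to\mathbb{R}$ be functions such that $X\sim_hX'$ implies $X\sim_kX'$ for all $X,X'\in\mathscr{X}$. Then there are $a,b_1,b_0\in\mathbb{R}$ with
\[
k(x)=a\,h(x)+b_1x+b_0,\qquad x>0.
\]
\end{lemma}
\begin{IEEEproof}
On the vector space of finitely supported functions $w:(0,\infty)\to\mathbb{R}$, consider the linear maps
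\[
\Lambda(w)\coloneqq\sum_xw(x)\,\bigl(h(x),\,x,\,1\bigr)\in\mathbb{R}^3,\qquad K(w)\coloneqq\sum_xw(x)\,k(x)\in\mathbb{R}.
\]
Suppose $\Lambda(w)=0$. Every $x>0$ is an atom of some mean-one law on $(0,\infty)$ with at most two atoms. Averaging finitely many such laws gives an $X\in\mathscr{X}$ whose mass function $\pi$ is positive on the support of $w$. For small $t>0$ the function $\pi+tw$ is nonnegative. Since $\Lambda(w)=0$, it is the mass function of some $X'\in\mathscr{X}$ with $X\sim_hX'$. Hence $tK(w)=\E k(X')-\E k(X)=0$.

Thus $K$ vanishes on $\ker\Lambda$, so it is a linear combination of the three components of $\Lambda$. Evaluating at the indicator function of a point $x$ proves the claim.
\end{IEEEproof}

The next lemma is the only place where the hypothesis of tensorization enters.

\begin{lemma}\label{lem:key}
Suppose $D_f$ tensorizes on finite alphabets, and let $X\sim_fX'$. Then there is $b\in\mathbb{R}$ such that
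\begin{equation}\label{eq:key}
\E f(Xy)-\E f(X'y)=b\,(y-1),\qquad y>0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Call the left-hand side $k(y)$. By \eqref{eq:tensor} and \eqref{eq:dictionary}, every $Y\in\mathscr{X}$ satisfies
\[
\E k(Y)=\tau_f\bigl(\E f(X),\E f(Y)\bigr)-\tau_f\bigl(\E f(X'),\E f(Y)\bigr)=0.
\]
Lemma~\ref{lem:span} with $h=0$ shows that $k$ is affine, and $k(1)=0$ because $X\sim_fX'$.
\end{IEEEproof}

\section{Smoothness of Tensorizable $f$-divergences}
The right-hand side of \eqref{eq:key} vanishes when we average it over an interval centered at $1$, and also when we differentiate it twice. In this section we average.

\begin{lemma}\label{lem:smooth}
If $D_f$ tensorizes on finite alphabets, then $f$ is infinitely differentiable.
\end{lemma}
\begin{IEEEproof}
For $0<\epsilon<1$, let
\begin{equation}\label{eq:average}
F_\epsilon(x)\coloneqq\frac1{2\epsilon}\int_{1-\epsilon}^{1+\epsilon}f(xy)\,dy=\frac1{2\epsilon x}\int_{(1-\epsilon)x}^{(1+\epsilon)x}f(t)\,dt.
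\end{equation}
Averaging \eqref{eq:key} over $y\in[1-\epsilon,1+\epsilon]$ shows that $X\sim_fX'$ implies $X\sim_{F_\epsilon}X'$. By Lemma~\ref{lem:span}, $F_\epsilon-a_\epsilon f$ is affine for some $a_\epsilon\in\mathbb{R}$.

If every $a_\epsilon$ is zero, then $f=\lim_{\epsilon\to0}F_\epsilon$ is a pointwise limit of affine functions, and so is affine. Otherwise, fix $\epsilon$ with $a_\epsilon\neq0$. If $f\in C^n$, then $F_\epsilon\in C^{n+1}$ by \eqref{eq:average}, and therefore $f\in C^{n+1}$. Since $f\in C^0$, the lemma follows by induction.
\end{IEEEproof}

\section{Characterization of Tensorizable $f$-divergences}
We now differentiate, using the operator $(Lh)(x)\coloneqq x^2h''(x)$ on smooth functions on $(0,\infty)$. Its kernel consists of the affine functions. It also commutes with dilations: for fixed $s>0$, it sends $x\mapsto h(sx)$ to $x\mapsto(Lh)(sx)$.

\begin{theorem}\label{thm:main}
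Let $f:(0,\infty)\to\mathbb{R}$ be convex with $f(1)=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $D_f$ tensorizes.
\item[(b)] $D_f$ tensorizes on finite alphabets.
\item[(c)] For some $C\in\mathbb{R}$, the function $f$ has one of the forms
\begin{align}
f(x)&=A\,x\log x-B\log x+C(x-1), && A,B\geq0,\label{eq:KL}\\
f(x)&=c\,(x^\alpha-1)+C(x-1), && c\,\alpha(\alpha-1)>0.\label{eq:power}
\end{align}
\end{enumerate}
The tensorization base is $d_1+d_2$ in case \eqref{eq:KL} and $d_1+d_2+d_1d_2/c$ in case \eqref{eq:power}.
\end{theorem}
\begin{IEEEproof}
Clearly (a) implies (b). That (c) implies (a), with the stated bases, is a familiar computation, given in Appendix~\ref{app:converse}.

Assume (b). By Lemma~\ref{lem:smooth}, we may define $u\coloneqq Lf$ and $v\coloneqq Lu$. Convexity gives $u\geq0$. Applying $L$ to \eqref{eq:key} in the variable $y$ shows that
\[
X\sim_fX'\quad\Longrightarrow\quad\E u(Xy)=\E u(X'y)\quad\text{for all }y>0.
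\]
For each fixed $y$, Lemma~\ref{lem:span} therefore gives $u(xy)=a(y)f(x)+b_1(y)\,x+b_0(y)$. Applying $L$ in the variable $x$ yields
\begin{equation}\label{eq:pexider}
v(xy)=a(y)\,u(x),\qquad x,y>0.
\end{equation}

\emph{Case 1: $v\equiv0$.} Then $u(x)=Ax+B$, and $u\geq0$ forces $A,B\geq0$. Since $L(x\log x)=x$ and $L(-\log x)=1$, the function $f(x)-Ax\log x+B\log x$ is affine. It vanishes at $1$, so \eqref{eq:KL} holds.

\emph{Case 2: $v\not\equiv0$.} Setting $y=1$ in \eqref{eq:pexider} gives $v=a(1)u$, so $a(1)\neq0$ and $u\not\equiv0$. With $m\coloneqq a/a(1)$, equation \eqref{eq:pexider} becomes
\[
u(xy)=m(y)\,u(x).
\]
Setting $x=1$ gives $u=u(1)m$. Hence $u(1)>0$, and $m$ is smooth with $m(1)=1$ and $m(xy)=m(x)m(y)$. Differentiating in $y$ at $y=1$ gives $xm'(x)=\alpha m(x)$ with $\alpha\coloneqq m'(1)$. Therefore $u(x)=u(1)x^\alpha$, and $\alpha\notin\{0,1\}$ because $v\not\equiv0$. Define $c$ by $c\,\alpha(\alpha-1)=u(1)$. Then $L$ annihilates $f(x)-c(x^\alpha-1)$, which vanishes at $1$, so \eqref{eq:power} holds.
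\end{IEEEproof}

In \cite{CCY} the classification is stated in terms of two invariants. One is the \emph{tensorization parameter} $\gamma$ of the base. The other is the \emph{local characteristic}
\[
\ell\coloneqq\lim_{r\to0^+}\frac{g(r)}{r^2},\qquad\text{where}\quad g(r)\coloneqq\frac{f(e^{-r})+e^{-r}f(e^r)}{1+e^{-r}}.
\]
The next corollary recovers that formulation, \cite[Theorem 30]{CCY}, together with \cite[Theorems 15, 21 and 25]{CCY}.

\begin{corollary}\label{cor:parameters}
Suppose $D_f$ tensorizes. Then $\tau_f(d_1,d_2)=d_1+d_2+\gamma d_1d_2$ for some $\gamma\in\mathbb{R}$, the limit $\ell$ exists and equals $f''(1)/2\geq0$, and $\gamma\ell\geq-\frac18$. Moreover, for some $C\in\mathbb{R}$:
\begin{enumerate}
\item if $\ell=0$, then $f(x)=C(x-1)$;
\item if $\ell>0$ and $\gamma=0$, then \eqref{eq:KL} holds with $A+B=2\ell$;
\item if $\ell>0$ and $\gamma\neq0$, then $f(x)=(x^\alpha-1)/\gamma+C(x-1)$ with $\alpha(\alpha-1)=2\gamma\ell$.
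\end{enumerate}
\end{corollary}
\begin{IEEEproof}
We have $g(r)=\E f(X_r)$, where $X_r\in\mathscr{X}$ takes the values $e^{\pm r}$. Its variance is $e^r+e^{-r}-2=r^2+O(r^4)$, so Taylor's theorem at $1$ gives $\ell=f''(1)/2$.

By \eqref{eq:tensor}, the base is unique. Theorem~\ref{thm:main} gives its form, and $\gamma$ is unique when $\ell>0$, since $\mathcal{R}(D_f)$ then contains a positive number. In case \eqref{eq:KL} we have $\gamma=0$ and $2\ell=A+B$, so $\ell=0$ forces $A=B=0$. In case \eqref{eq:power} we have $\gamma=1/c\neq0$ and $2\ell=c\,\alpha(\alpha-1)>0$, so $2\gamma\ell=\alpha(\alpha-1)\geq-\frac14$.
\end{IEEEproof}

\begin{remark}
As in \cite[Appendix B]{CCY}, one may require \eqref{eq:tensor} only on a class of measurable spaces that is closed under products and contains a space with a nontrivial event. The $n$th power of that space has $2^n$ disjoint nonempty events. Placing point masses in them reproduces any pair of distributions on at most $2^n$ letters. Hence (b) holds, and the classification is unchanged.
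\end{remark}

\section{Conclusion}
The classification of tensorizable $f$-divergences follows from the single identity \eqref{eq:key}. Averaging it makes $f$ smooth, and differentiating it makes $x^2f''(x)$ affine or a multiple of a power. The base $\tau_f$ is used only to say that replacing one factor by another of equal divergence leaves the divergence of the product unchanged. Convexity is used only for the continuity of $f$ and for the signs of the coefficients. The same proof therefore shows that any continuous $f$ with $f(1)=0$, for which $\E f(XY)$ is a function of $\E f(X)$ and $\E f(Y)$ on $\mathscr{X}$, has the form \eqref{eq:KL} or \eqref{eq:power} without the sign restrictions.

\appendices
\section{Tensorization of the Two Families}\label{app:converse}
We verify that (c) implies (a) in Theorem~\ref{thm:main}, including for measures that are not mutually absolutely continuous. Adding $C(x-1)$ to $f$ changes \eqref{eq:Df} by
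\[
C\bigl[P(q>0)-Q(p>0)-Q(p=0)+P(q=0)\bigr]=0,
\]
so we may assume $C=0$. Let $(P_i,Q_i)$, $i=1,2$, have densities $p_i,q_i$ and finite divergences $d_i\coloneqq D_f(P_i\Vert Q_i)$.

In case \eqref{eq:KL}, $D_f(P\Vert Q)=A\,D_{\mathrm{KL}}(P\Vert Q)+B\,D_{\mathrm{KL}}(Q\Vert P)$. If $A>0$, then $P_i\ll Q_i$ and $\log(p_i/q_i)$ is $P_i$-integrable. Integrating
\[
\log\frac{p_1p_2}{q_1q_2}=\log\frac{p_1}{q_1}+\log\frac{p_2}{q_2}
\]
against $P_1\otimes P_2$ shows that the first term is additive. The second term is handled in the same way when $B>0$. So the product pair has divergence $d_1+d_2$.

In case \eqref{eq:power}, let $M(P,Q)\coloneqq\int_{\{pq>0\}}p^\alpha q^{1-\alpha}\,d\lambda$. The boundary values $(f(0),f'(\infty))$ are $(-c,\infty)$ for $\alpha>1$, $(-c,0)$ for $0<\alpha<1$, and $(\infty,0)$ for $\alpha<0$. Substituting in \eqref{eq:Df} gives
\begin{equation}\label{eq:M}
D_f(P\Vert Q)=c\,\bigl(M(P,Q)-1\bigr),
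\end{equation}
with two exceptions: $\alpha>1$ with $P\not\ll Q$, and $\alpha<0$ with $Q\not\ll P$. In both exceptions $D_f=\infty$. Since $d_1,d_2<\infty$, neither factor is exceptional. Absolute continuity passes to products, so the product pair is not exceptional either. By Tonelli's theorem $M$ is multiplicative, and \eqref{eq:M} gives
\[
D_f(P_1\otimes P_2\Vert Q_1\otimes Q_2)=c\left[\Bigl(1+\frac{d_1}{c}\Bigr)\Bigl(1+\frac{d_2}{c}\Bigr)-1\right]=d_1+d_2+\frac{d_1d_2}{c}.
\]
In both cases the result is a finite value of $D_f$, so the base maps $\mathcal{R}(D_f)^2$ into $\mathcal{R}(D_f)$, as Definition~\ref{def:tensor} requires.

\begin{thebibliography}{10}
\bibitem{csiszar}
I.~Csisz\'ar, ``Information-type measures of difference of probability distributions and indirect observations,'' \emph{Studia Sci. Math. Hungar.}, vol.~2, pp.~299--318, 1967.

\bibitem{CDC}
R.~Cruz, M.~Diaz, and F.~P. Calmon, ``Tensorization of $f$-divergences,'' in \emph{Proc. IEEE Int. Symp. Information Theory (ISIT)}, 2025, pp.~1--6.

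\bibitem{CCY}
R.~Cruz, F.~P. Calmon, and Q.~Yu, ``A complete characterization of tensorizable $f$-divergences,'' arXiv:2608.28556, 2026.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd~ed. Cambridge University Press, 1952.

\bibitem{aczel}
J.~Acz\'el, \emph{Lectures on Functional Equations and Their Applications}. Academic Press, 1966.

\bibitem{HJ}
M.~Hotta and I.~Joichi, ``Composability and generalized entropy,'' \emph{Physics Letters A}, vol.~262, pp.~302--309, 1999.

\bibitem{petersen}
H.~D. Petersen, ``Composability in a certain family of entropies,'' arXiv:0705.0739, 2007.

\bibitem{ET}
A.~Enciso and P.~Tempesta, ``Uniqueness and characterization theorems for generalized entropies,'' arXiv:1702.01336, 2017.

\bibitem{ESS}
B.~Ebanks, P.~Sahoo, and W.~Sander, \emph{Characterizations of Information Measures}. World Scientific, 1998.

\bibitem{MPST}
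X.~Mu, L.~Pomatto, P.~Strack, and O.~Tamuz, ``From Blackwell dominance in large samples to R\'enyi divergences and back again,'' \emph{Econometrica}, vol.~89, no.~1, pp.~475--506, 2021.
\end{thebibliography}

\end{document}
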